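\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{parag}[theorem]{}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ck}{\bar{\mathbf{k}}}
\newcommand{\kk}[1]{\bk^{[#1]}}
\newcommand{\Integ}{\mathbb{Z}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Comp}{\mathbb{C}}
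\newcommand{\aff}{\mathbb{A}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title{Factorial birational subalgebras of polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bk$ be a field and $A$ a smooth factorial $\bk$-algebra with
$A \subseteq \bk[u,v]$ and $\Frac A = \bk(u,v)$.
In 1995, Bhatwadekar and Russell showed that $A$ is a polynomial ring if $\bk$ is perfect
and its algebraic closure is solvable over it, and left open whether solvability is needed.
We prove that $A$ is a polynomial ring for every field $\bk$.
We also answer a question of Russell: a purely inseparable form of the polynomial ring in $n$
variables which is birationally contained in that ring is trivial if $n \le 2$,
and need not be trivial if $n \ge 3$.
\end{abstract}

\maketitle

\section{Introduction}

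No assumption is made on the base field $\bk$, except where one is stated,
and $\ck$ is an algebraic closure of $\bk$.
A polynomial ring in $n$ variables over a ring $R$ is denoted by $R^{[n]}$,
and $\Frac R$ is the fraction field of $R$ when $R$ is a domain.

\begin{definition}
A {\it birational subalgebra\/} of $B = \kk n$ is a finitely generated $\bk$-subalgebra
$A \subseteq B$ with $\Frac A = \Frac B$.
A {\it form\/} of $\kk n$ is a $\bk$-algebra $A$ such that $A \otimes_\bk K \cong K^{[n]}$
for some algebraic extension $K/\bk$.
The form is {\it separable\/} or {\it purely inseparable\/} if $K/\bk$ can be chosen so,
and it is {\it trivial\/} if $A \cong \kk n$.
\end{definition}

Over an algebraically closed field, every smooth factorial birational subalgebra of $\kk2$
is a polynomial ring. This is a consequence of the characterization of the plane due to
Fujita, Miyanishi, Sugie and Russell (\cite{Fuj}, \cite{MS}, \cite{Rus81}).
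Other fields cannot be avoided, because generic fibres are defined over function fields,
and they bring two difficulties.
Factoriality may be lost when $\bk$ is replaced by $\ck$,
as the surface $xy = z^2-d$ shows when $d$ is not a square.
Moreover, $\kk2$ has nontrivial forms when $\bk$ is imperfect.

Bhatwadekar and Russell \cite{BR} obtained the result for perfect fields $\bk$ such that
$\ck$ is solvable over $\bk$. They observed that solvability could be dropped if a certain
question on integral representations of finite groups had an affirmative answer.
We know of no later improvement of their theorem, so the following remained open.

\begin{question} \label{Q:BR}
Over an arbitrary field $\bk$, is every smooth factorial birational subalgebra of $\kk2$
isomorphic to $\kk2$?
\end{question}

Attempts to extend \cite{BR} to imperfect fields led Russell to the next question,
which is part of his Question~1 in the 1994 Montreal problem list \cite{Zai}.

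\begin{question} \label{Q:R}
Is a purely inseparable form of $\kk n$ trivial if it is isomorphic to a birational
subalgebra of $\kk n$?
\end{question}

(The list also mentions the weaker hypothesis that the form be rational. That hypothesis does not
suffice: in characteristic $p$, the complement in $\proj^n$ of $x_0^p = a x_1^p$, with
$a \notin \bk^p$, is a rational form of $\aff^n$ with Picard group $\Integ/p\Integ$.)

Our main result, Theorem~\ref{main}, answers \ref{Q:BR} in the affirmative.
We then settle \ref{Q:R} in all dimensions: the answer is yes for $n \le 2$ (\ref{forms2}),
and no for every $n \ge 3$ and every imperfect field (\ref{forms3}).
The main theorem also has a consequence over $\Comp$: if a polynomial in three variables becomes
a variable after composition with a birational endomorphism of $\aff^3$, then it was
already a variable (\ref{variables}). The base field in that application is $\Comp(f)$,
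which is not covered by \cite{BR}.

The proof of \ref{main} bypasses the question on integral representations, which we do not address.
Section~\ref{SEC:cyl} reduces the theorem to finding a cylinder in $\Spec A$ defined over $\bk$.
In general a cylinder over $\ck$ does not yield one over $\bk$ (see \cite{DK}).
Section~\ref{SEC:pairs} isolates the boundaries that can cause this failure, by an analysis of the
kind introduced by Miyanishi and Tsunoda \cite{MT}.
Section~\ref{SEC:lines} excludes those boundaries, by applying the classical method of Noether
and Fano to the images in $\Spec A$ of the lines of $\aff^2$.

\section{Divisor classes and cylinders}
\label{SEC:cyl}

\begin{notation} \label{setup}
Let $A$ be a smooth birational subalgebra of $B = \bk[u,v] = \kk2$, let $X = \Spec A$, and let
$\varphi : \aff^2 \to X$ be the birational morphism given by the inclusion.
Put $\bar A = A \otimes_\bk \ck$, $\bar X = \Spec \bar A$ and $G = \Aut(\ck/\bk)$.
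Then $\bar A$ is a smooth birational subalgebra of $\ck[u,v]$.
In particular, all Weil divisors on $X$ and on $\bar X$ are Cartier, $A^* = \bk^*$ and $\bar A^* = \ck^*$.
\end{notation}

The first lemma makes $\Pic \bar X$ a direct summand of a permutation module.
Statements of this type are well known for projective rational varieties (see \cite{CTS}).

\begin{lemma} \label{section}
In the situation of \ref{setup}:
\begin{enumerate}
\item the class map $\Div \bar X \to \Pic \bar X$ has an additive $G$-equivariant section;
\item the map $\Pic X \to \Pic \bar X$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma \in \Div \bar X$. Its pullback to $\aff^2_{\ck}$ is the divisor of a function
$h \in \ck(u,v)^*$, unique up to a constant factor.
Since $\varphi$ is birational, $h$ is also a rational function on $\bar X$, and we set
$$
s(\Gamma) = \Gamma - \div_{\bar X}(h).
$$
The map $s$ is additive and $G$-equivariant, it vanishes on principal divisors, and $s(\Gamma)$ is
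linearly equivalent to $\Gamma$. This gives (a).

If $\Gamma$ comes from a divisor $\Gamma_0$ on $X$, we can take $h \in \bk(u,v)$.
If moreover $\Gamma$ is principal, then $s(\Gamma)=0$.
As $\Div X \to \Div \bar X$ is injective, $\Gamma_0 = \div_X(h)$. This gives (b).
\end{proof}

\begin{definition}
A {\it cylinder\/} in a surface over $\bk$ is a nonempty open subset which is $\bk$-isomorphic
to $Z \times \aff^1$ for some affine curve $Z$ over $\bk$.
\end{definition}

The last step of the following proof is a special case of the criterion of Russell and
Sathaye \cite{RS}. We include the short argument.

\begin{proposition} \label{cylinder-plane}
In the situation of \ref{setup}, suppose that $A$ is factorial and that $X$ contains a cylinder.
Then $A \cong \kk2$.
\end{proposition}

\begin{proof}
Every affine open subset of $X$ is principal, because $A$ is factorial.
So $A[1/g] = S^{[1]}$ for some nonzero $g \in A$ and some $\bk$-subalgebra $S$ of transcendence
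degree~$1$. Being a unit of $S^{[1]}$, $g$ is a unit of $S$. Put $R = A \cap S$, so that $S = R[1/g]$.
If a product of nonzero elements of $A$ lies in $R$, then so does each factor.
Hence $R$ is factorial, and its prime elements are prime in $A$.
A factorial $\bk$-subalgebra of $\kk2$ of transcendence degree~$1$ is a polynomial ring
\cite[4.1]{AEH}. Thus $R = \bk[x]$ for some $x$, and
\begin{equation} \label{eq:cyl}
g \in \bk[x], \qquad A[1/g] = \bk[x,1/g]^{[1]}.
\end{equation}
We claim:
\begin{equation} \label{eq:prime}
\text{for every $c \in \ck$, the element $x-c$ is prime in $\bar A$.}
\end{equation}

Let $\pi \in \bk[x]$ be the minimal polynomial of $c$. After replacing $g$ by $g\pi$, we have $g(c)=0$.
By \eqref{eq:cyl}, the ring $\bar A[1/g]$ is factorial, and its unit group is generated by $\ck^*$
and the elements $x-c'$, where $c'$ runs over the roots of $g$.
Therefore $\Pic \bar X$ is generated by the irreducible components of the fibres $x=c'$,
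and the relations are generated by the divisors $\div(x-c')$.

Since $\pi$ is prime in $A$, the group $G$ acts transitively on the components of the zero set of
$\pi$ in $\bar X$. An element of $G$ which sends one component of the fibre $x=c$ to another fixes $c$.
So the stabilizer $H$ of $c$ acts transitively on the components $\Gamma_1,\dots,\Gamma_r$
of this fibre, and
$$
\div(x-c) = e(\Gamma_1 + \dots + \Gamma_r) \quad \text{with } e,r \ge 1.
$$
The presentation of $\Pic \bar X$ gives an $H$-invariant homomorphism
$\lambda : \Pic \bar X \to \Integ/er\Integ$ which sends each $\Gamma_i$ to $1$ and the other
generators to $0$.
Its composite with the class map lifts to an $H$-invariant homomorphism $\Div \bar X \to \Integ$:
it suffices to choose one integer for each $H$-orbit of prime divisors.
Composing this lift with the section in \ref{section}(a), we obtain an $H$-invariant homomorphism
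$\tilde\lambda : \Pic \bar X \to \Integ$ which lifts $\lambda$. Then
$$
0 = \tilde\lambda\big( e(\Gamma_1 + \dots + \Gamma_r) \big) = er \, \tilde\lambda(\Gamma_1).
$$
So $\tilde\lambda(\Gamma_1)=0$, whence $1 = 0$ in $\Integ/er\Integ$ and $e=r=1$.
As $\bar A$ is normal, \eqref{eq:prime} follows.

Let $\pi$ be any irreducible element of $\bk[x]$, let $c$ be a root of $\pi$, and put $\kappa = \bk[x]/(\pi)$.
By \eqref{eq:prime}, the ring $(A/\pi A) \otimes_\kappa \ck = \bar A/(x-c)$ is a domain.
Hence $\kappa$ is algebraically closed in $A/\pi A$.

By \eqref{eq:cyl}, there exists $y \in A$ with $A \subseteq \bk(x)[y]$.
Choose one whose total degree in $u,v$ is least.
If the image of $y$ in $A/\pi A$ were algebraic over $\kappa$, we could write
$y = q(x) + \pi(x) y'$ with $y' \in A$ and $\deg q < \deg \pi$.
Then $\bk(x)[y'] = \bk(x)[y]$, and $y'$ would have smaller total degree than $y$.
So the image of $y$ is transcendental over $\kappa$, which means that
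$\pi A \cap \bk[x,y] = \pi \bk[x,y]$.
This holds for every $\pi$, and every element of $A$ is multiplied into $\bk[x,y]$ by a nonzero
element of $\bk[x]$. Cancelling prime factors one at a time gives $A = \bk[x,y]$.
\end{proof}

\section{Boundaries with negative log canonical class}
\label{SEC:pairs}

In this section, a {\it surface\/} is a normal integral projective $\bk$-scheme with function field
$\bk(u,v)$, and curves on it are integral. A regular surface need not be smooth over $\bk$.
Dimensions and intersection numbers are taken over $\bk$, and $\delta(P) = [\kappa(P):\bk]$ is the
degree of a closed point $P$.

A regular surface $V$ is related to $\proj^2$ by blowing up closed points and by the inverse operations,
so $h^0(\Oc_V)=1$ and $h^1(\Oc_V)=h^2(\Oc_V)=0$.
By Riemann--Roch and Serre duality, every effective divisor $M$ on $V$ satisfies
\begin{equation} \label{eq:RR}
h^0(V,M) \ \ge\ 1 + \tfrac12 \, (M^2 - K_V \cdot M).
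\end{equation}

\begin{definition}
A pair $(Y,\Delta)$ is {\it admissible\/} if $Y$ is a $\Rat$-factorial surface, $\Delta$ is a reduced
divisor, $(Y,\Delta)$ is divisorially log terminal (dlt), and $Y \setminus \Delta$ is affine and regular.
\end{definition}

\begin{parag} \label{dlt}
We recall the local structure of an admissible pair $(Y,\Delta)$.
It is valid for arbitrary residue fields; see \cite[2.31, 3.35 and 3.36]{Kol}.
\begin{enumerate}
\item The components of $\Delta$ are regular curves, and $\Delta$ has simple normal crossings on the
regular locus of $Y$. Each singular point of $Y$ lies on exactly one component of $\Delta$.

\item Let $\tau : Y' \to Y$ be the minimal resolution and $P$ a singular point.
The exceptional curves over $P$ are projective lines over $\kappa(P)$.
They form a chain, and the strict transform of $\Delta$ is attached to one end of it.
All these intersections are transversal and have residue field $\kappa(P)$.
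Let $n(P) \ge 2$ be the absolute value of the determinant of the chain, computed over $\kappa(P)$.
Then the coefficients of $n(P)\,\tau^*\Delta$ along the chain are integers.

\item For each component $C$ of $\Delta$,
$$
(K_Y+\Delta)\cdot C = -2\chi(\Oc_C) + (\Delta - C)\cdot C
+ \sum_{P \in C \cap \operatorname{Sing} Y} \delta(P) \Big( 1 - \frac1{n(P)} \Big).
$$
\end{enumerate}
\end{parag}

We shall use several times that a regular projective curve over a field, having a rational point and
satisfying $\chi(\Oc)>0$, is a projective line over that field.
The next two lemmas are standard when $\bk = \ck$; the proofs show that no extension of $\bk$ is needed.

\begin{lemma} \label{fibration}
Let $(Y,\Delta)$ be admissible, and let $f : Y \to Z$ be a morphism onto a curve with $f_*\Oc_Y = \Oc_Z$.
If $K_Y+\Delta$ has negative degree on the fibres of $f$, then $Y \setminus \Delta$ contains a cylinder.
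\end{lemma}

\begin{proof}
The generic fibre $F$ is a regular projective curve over $\bk(Z)$ with $H^0(\Oc_F) = \bk(Z)$.
Computing over $\bk(Z)$, we have $\deg(\Delta|_F) < 2\chi(\Oc_F) \le 2$.
Also $\Delta|_F \neq 0$, since $Y \setminus \Delta$ is affine.
So $\Delta|_F$ is a rational point and $\chi(\Oc_F)=1$, whence $F \setminus \Delta \cong \aff^1_{\bk(Z)}$.
This isomorphism extends over a nonempty affine open subset of $Z$.
\end{proof}

By a {\it $\bk$-chain\/} on a regular surface we mean a simple normal crossings divisor whose components
are isomorphic to $\proj^1_\bk$ and are linearly ordered, so that consecutive components meet in one
$\bk$-rational point and there are no other intersections.

\begin{lemma} \label{chain}
Let $D$ be a $\bk$-chain on a regular surface $V$. Suppose that $V \setminus D$ is affine and that $D$
supports a divisor of positive self-intersection. Then $V \setminus D$ contains a cylinder.
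\end{lemma}

\begin{proof}
We may contract a $(-1)$-component of $D$, blow up a node of $D$, or blow up a rational point of an end
component. These operations preserve $V \setminus D$ and all the hypotheses.
Contract $(-1)$-components until none is left.
A chain whose self-intersections are all $\le -2$ is negative definite,
so some component $C$ now has $C^2 \ge 0$. Blowing up on the right side of $C$, we reach $C^2=0$.

Suppose that $C$ has two neighbours. Blowing up one of its nodes and contracting its strict transform
replaces $C$ by another $0$-curve, and changes the self-intersection of the left neighbour by $+1$ or $-1$,
as we please. So we can give that neighbour self-intersection $-1$, contract it, and restore $C^2=0$ by
blowing up the right node. This shortens the part of $D$ on the left of $C$.
Repeating, we reach $C^2=0$ and $D \cdot C \le 1$.

Since $h^1(\Oc_V)=0$ and $\Oc_C(C) \cong \Oc_C$, the system $|C|$ is a pencil without base points.
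It defines $f : V \to \proj^1$ having $C$ as a fibre, and $f_*\Oc_V = \Oc_{\proj^1}$ because $h^0(\Oc_C)=1$.
As $(K_V+D)\cdot C \le -2+1$, we conclude by \ref{fibration}.
\end{proof}

\begin{proposition} \label{rankone}
Let $(Y,\Delta)$ be admissible. Suppose that $Y$ has Picard number $1$, that $-(K_Y+\Delta)$ is ample,
and that $\Delta$ has a $\bk$-rational point. Then at least one of the following holds.
\begin{enumerate}
\item $Y \setminus \Delta$ contains a cylinder.
\item $\Delta$ is irreducible, and there are integers $N \ge 2$ and $\mu \in \{1,2\}$ such that
$$
-(K_Y+\Delta)\cdot N\Delta = \mu \qquad \text{and} \qquad h^0(Y,N\Delta) > \tfrac12\,\mu(\mu+1).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\tau : Y' \to Y$ be the minimal resolution and $D' = \tau^{-1}(\Delta)_{\rm red}$.
Every curve on $Y$ is ample, so $(\tau^*\Delta)^2>0$. By \ref{chain}, (a) holds whenever $D'$ is a $\bk$-chain.

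Let $C$ be any component of $\Delta$ having a rational point. By \ref{dlt}(c), $\chi(\Oc_C)>0$.
So $C \cong \proj^1_\bk$ and
\begin{equation} \label{eq:weight}
(\Delta - C)\cdot C + \sum_{P \in C \cap \operatorname{Sing} Y} \delta(P) \Big( 1 - \frac1{n(P)} \Big) < 2 .
\end{equation}
Note that each term of the sum is at least $\delta(P)/2$.

Suppose that $\Delta$ is reducible. All its other components meet $C$, at regular points of $Y$.
By \eqref{eq:weight} there is just one other component $C'$, and $C \cdot C'=1$.
So $C'$ has a rational point too, and \eqref{eq:weight} applies to both components.
Each of them therefore contains at most one singular point of $Y$, and any such point is rational.
By \ref{dlt}(b), $D'$ is a $\bk$-chain.

From now on $\Delta = C$. Then $\sum_P \delta(P) \le 3$, the sum being over the singular points of $Y$.
If there are at most two singular points and all are rational, $D'$ is again a $\bk$-chain.
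Otherwise, either there is a single singular point, of degree $2$, or $\sum_P \delta(P) = 3$.
List the numbers $n(P)$, repeating each one $\delta(P)$ times, let $N \ge 2$ be their least common multiple,
and put
$$
\mu = -(K_Y+\Delta)\cdot N\Delta = N \Big( 2 - \sum_P \delta(P) \Big( 1 - \frac1{n(P)} \Big) \Big).
$$
By \eqref{eq:weight}, the possibilities are as follows.
$$
\begin{array}{l|c|c}
\text{list} & N & \mu \\ \hline
(n,n) & n & 2 \\
(2,2,n),\ n \text{ even} & n & 1 \\
(2,2,n),\ n \text{ odd} & 2n & 2 \\
(2,3,3) & 6 & 1 \\
(2,3,4) & 12 & 1 \\
(2,3,5) & 30 & 1
\end{array}
$$
By \ref{dlt}(b), $M = \tau^*(N\Delta)$ is an effective divisor with integer coefficients.
Its intersection number with the strict transform of $\Delta$ is $e = N\Delta^2$,
which is therefore a positive integer.
We have $M^2 = Ne$ and $K_{Y'}\cdot M = K_Y \cdot N\Delta = -\mu-e$. So \eqref{eq:RR} gives
$$
h^0(Y,N\Delta) \ \ge\ h^0(Y',M) \ \ge\ 1 + \tfrac12 (Ne+e+\mu) \ \ge\ \tfrac12(5+\mu).
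$$
The last number exceeds $\mu(\mu+1)/2$ for $\mu \in \{1,2\}$, so (b) holds.
\end{proof}

\section{The images of the lines; existence of a cylinder}
\label{SEC:lines}

This section ends with the proof of Theorem~\ref{main}.
Besides the preceding results, the proof requires the minimal model program for surfaces over an
arbitrary field, which we use in the following form.

\begin{theorem}[{\cite[Theorem 1.1]{Tan}}] \label{mmp}
Let $Y_0$ be a normal $\Rat$-factorial projective surface over $\bk$, and let $\Theta_0$ be a
$\Rat$-divisor with coefficients in $[0,1]$.
There are birational morphisms $Y_0 \to Y_1 \to \dots \to Y_s$ of normal $\Rat$-factorial projective
surfaces with the following properties, where $\Theta_i$ is the direct image of $\Theta_0$ on $Y_i$.
Each $Y_i \to Y_{i+1}$ contracts one curve, on which $K_{Y_i}+\Theta_i$ is negative.
Moreover, either $K_{Y_s}+\Theta_s$ is nef, or there is a projective morphism $f : Y_s \to Z$ of
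relative Picard number $1$ such that $\dim Z \le 1$, $f_*\Oc_{Y_s} = \Oc_Z$ and
$-(K_{Y_s}+\Theta_s)$ is $f$-ample.
\end{theorem}

\begin{parag} \label{lines}
Keep the notation of \ref{setup}, and assume that $\bk$ is infinite.
Write $\proj^2 = \aff^2 \cup \ell_\infty$.
By resolution of singularities of surfaces \cite{Lip}, followed by blowing up boundary points,
there is a regular projective surface $V \supset X$ such that $D = V \setminus X$ is a simple normal
crossings divisor and $\varphi^{-1} : V \dashrightarrow \proj^2$ is defined at every point of $D$.
The pair $(V,D)$ is admissible.
Blowing up the remaining base points $P_1,\dots,P_r$ of $\varphi^{-1}$ in succession, we get
birational morphisms
$$
V \xleftarrow{\ \sigma\ } W \xrightarrow{\ \psi\ } \proj^2 .
$$
Each $P_i$ is a closed point of $X$ or is infinitely near such a point.

Call a line $\ell \subset \proj^2$ {\it general\/} if it is defined over $\bk$, differs from $\ell_\infty$,
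and avoids the finitely many points over which $\psi$ is not an isomorphism.
There are infinitely many general lines. For each of them put
$$
\tilde\ell = \psi^{-1}(\ell) \cong \ell, \qquad L_\ell = \sigma(\tilde\ell).
$$
As $\tilde\ell^{\,2}=1$, $L_\ell$ is a curve and $\tilde\ell$ is its strict transform.
The curves $L_\ell$ are linearly equivalent to one another.
The birational morphism $\ell \to L_\ell$ agrees with $\varphi$ on $\ell \cap \aff^2$.
It sends the point $\ell \cap \ell_\infty$ into $D$,
because nonconstant elements of $A$ have a pole along $\ell_\infty$.
For $h \in \bar A$, we regard the restriction $h|_\ell$ as a polynomial in one variable over $\ck$.
\end{parag}

The next statement is an inequality of Noether--Fano type.

\begin{lemma} \label{NF}
In the situation of \ref{lines}, suppose that $A$ is factorial and $A \neq B$.
Then there exist an integer $m \ge 1$ and a closed point $\bar P \in \bar X$ such that
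every general line $\ell$ has the following properties.
\begin{enumerate}
\item $L_\ell^2>0$ and $\big( K_V + D + \frac1m L_\ell \big)\cdot L_\ell < 0$.
\item If $h \in \bar A$ vanishes to order at least $\mu$ at $\bar P$ and $h|_\ell \neq 0$,
then $\deg (h|_\ell) \ge m\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r=0$, then $\varphi^{-1}$ is a morphism on $V$, so $\varphi$ is injective and, by Zariski's Main
Theorem, an open immersion. Then $B = A[1/g]$ for some $g \in A$.
Such a $g$ is a unit of $B$, hence a constant, contrary to $A \ne B$. So $r \ge 1$.

Write $L = L_\ell$ and $\delta_i = \delta(P_i)$.
Let $E_i$ be the total transform on $W$ of the exceptional curve over $P_i$.
Then $E_i^2 = -\delta_i$, $E_i \cdot E_j = 0$ for $i \ne j$, and
$$
K_W = \sigma^*K_V + \sum_i E_i, \qquad \tilde\ell = \sigma^*L - \sum_i m_i E_i .
$$
Here $m_i \ge 1$ is the multiplicity at $P_i$ of the strict transform of $L$.
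It does not depend on $\ell$, since $\delta_i m_i = \tilde\ell \cdot E_i$. Let $m = \max_i m_i$.

Near $\tilde\ell$, the morphism $\psi$ is an isomorphism which identifies $\sigma^*D$ with $\ell_\infty$.
So $D \cdot L = 1$, $\tilde\ell^{\,2}=1$ and $K_W \cdot \tilde\ell = -3$. Consequently
$$
L^2 = 1 + \sum_i \delta_i m_i^2, \qquad (K_V+D)\cdot L = -2 - \sum_i \delta_i m_i ,
$$
and (a) follows from
$$
\Big( K_V + D + \frac1m L \Big)\cdot L
= -2 + \frac1m + \sum_i \delta_i m_i \Big( \frac{m_i}{m} - 1 \Big) < 0 .
$$

The multiplicity of a curve does not increase under blowing up.
Hence the maximum $m$ is attained at some $P_i$ which is a point of $X$ itself.
Let $\bar P$ be a point of $\bar X$ above it.
The curve $\bar L = (L \cap X)\otimes_\bk \ck$ is integral, with normalization
$(\ell \cap \aff^2)\otimes_\bk\ck$, and it has multiplicity at least $m$ at $\bar P$.
For $h$ as in (b), the intersection multiplicity of $\bar L$ and $\div(h)$ at the smooth point $\bar P$
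of $\bar X$ is thus at least $m\mu$.
That number is the sum of the orders of $h|_\ell$ at the points of the normalization lying over $\bar P$.
This proves (b).
\end{proof}

\begin{theorem} \label{main}
Let $\bk$ be any field and $A$ a smooth factorial birational subalgebra of $\kk2$. Then $A \cong \kk2$.
\end{theorem}

\begin{proof}
Suppose first that $\bk$ is infinite. We may assume that $A \ne B$.
By \ref{cylinder-plane}, it is enough to find a cylinder in $X$.
Take $V$ and $D$ as in \ref{lines}, and $m$ and $\bar P$ as in \ref{NF}.
Fix a general line $\ell$, put $L = L_\ell$, and apply \ref{mmp} to
$$
Y_0 = V, \qquad \Theta_0 = D + \tfrac1m L .
$$
Let $\Delta_i$ and $L_i$ be the direct images of $D$ and $L$ on $Y_i$.
A curve of positive self-intersection cannot be contracted, and its self-intersection does not decrease
when another curve is contracted. So each $L_i$ is a curve with $L_i^2>0$, and in particular is nef.
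We show by induction:
\begin{equation} \label{eq:induction}
\text{$(Y_i,\Delta_i)$ is admissible, and $Y_i \setminus \Delta_i$ is a principal open subset of $X$.}
\end{equation}
This is true for $i=0$. Assume it for $i$, and let $C$ be the curve contracted by $Y_i \to Y_{i+1}$,
say to the point $Q$. Since $L_i$ is nef, $(K_{Y_i}+\Delta_i)\cdot C<0$.
So the discrepancies of all divisors over $Q$ increase strictly, and $(Y_{i+1},\Delta_{i+1})$ is dlt.
As $A$ is factorial, $Y_i \setminus (\Delta_i \cup C)$ is a principal open subset of $X$.
It is mapped isomorphically onto $Y_{i+1} \setminus (\Delta_{i+1} \cup \{Q\})$.
The complement of an affine open subset of a normal surface has no isolated point, so $Q \in \Delta_{i+1}$.
This proves \eqref{eq:induction}.

Write $(Y,\Delta) = (Y_s,\Delta_s)$. By \eqref{eq:induction}, a cylinder in $Y \setminus \Delta$ is a cylinder in $X$.
The divisor $K_V+\Theta_0$ is the sum of the pullback of $K_Y+\Theta_s$ and an effective divisor.
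Since $L$ is nef, \ref{NF}(a) shows that $K_Y+\Theta_s$ is not nef.
So there is a morphism $f : Y \to Z$ as in \ref{mmp}, and $-(K_Y+\Delta)$ is $f$-ample because $L_s$ is nef.
If $\dim Z = 1$, we are done by \ref{fibration}.

Suppose that $\dim Z = 0$, so that $Y$ has Picard number $1$.
The image of $\ell \cap \ell_\infty$ is a rational point of $\Delta$, so \ref{rankone} applies.
It remains to exclude case (b) of that result. Assume that it holds, with integers $N$ and $\mu$.

By \eqref{eq:induction}, $Y \setminus \Delta = \Spec A[1/g]$ for some $g \in A$.
As $\Delta$ is irreducible, $\div_Y(g)$ is a multiple of the ample divisor $\Delta$, and hence is zero.
So $g$ is constant, $Y \setminus \Delta = X$, and $H^0(Y,N\Delta) \subseteq A$.
Vanishing to order $\mu$ at the smooth point $\bar P$ imposes at most $\mu(\mu+1)/2$ linear conditions.
Hence there is a nonzero
$$
h \in H^0(Y,N\Delta)\otimes_\bk \ck \subseteq \bar A
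$$
which vanishes to order at least $\mu$ at $\bar P$.
Choose a general line $\ell'$ with $h|_{\ell'} \neq 0$. By \ref{NF}(b),
\begin{equation} \label{eq:lower}
\deg(h|_{\ell'}) \ge m\mu .
\end{equation}

On the other hand, the pullback of $N\Delta$ by $\ell' \to Y$ is supported at the point at infinity of $\ell'$.
Its degree is $N\Delta \cdot L_s$, because $L_{\ell'}$ is linearly equivalent to $L$.
So every element of $H^0(Y,N\Delta)$, and hence also $h$, restricts on $\ell'$ to a polynomial of degree
at most $N\Delta \cdot L_s$. Since $-(K_Y+\Delta+\frac1m L_s)$ is ample, we get
$$
\deg(h|_{\ell'}) \ \le\ N\Delta \cdot L_s \ <\ -m\,(K_Y+\Delta)\cdot N\Delta \ =\ m\mu .
$$
This contradicts \eqref{eq:lower} and completes the proof for infinite fields.

Now let $\bk$ be finite, and let $t$ be an indeterminate.
The ring $A \otimes_\bk \bk(t)$ is a smooth birational subalgebra of $\bk(t)^{[2]}$,
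and it is factorial because it is a localization of $A[t]$.
So it is isomorphic to $\bk(t)^{[2]}$.
Such an isomorphism is defined over $\bk[t,1/q]$ for some nonzero $q \in \bk[t]$.
Reducing modulo a maximal ideal of that ring shows that $A$ is a separable form of $\kk2$.
Separable forms of $\kk2$ are trivial \cite{Kam}, so $A \cong \kk2$.
\end{proof}

\section{Forms and variables}
\label{SEC:forms}

The first two results below together answer Question~\ref{Q:R}.

\begin{corollary} \label{forms2}
Let $n \le 2$. A birational subalgebra of $\kk n$ which is a form of $\kk n$ is a trivial form.
\end{corollary}

\begin{proof}
Such an algebra $A$ is smooth. If $n=1$, then $\kk1$ is integral over the normal domain $A$ and has the
same fraction field, so the two rings are equal.
If $n=2$, then $\Pic \bar X = 0$, so $\Pic X=0$ by \ref{section}(b).
Thus $A$ is factorial, and \ref{main} applies.
\end{proof}

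The example in the next theorem is built on one of the forms of the affine line studied in \cite{Rus70}.
The use of $K$-theory to distinguish hypersurfaces of this shape from affine space follows Gupta \cite{Gup}.

\begin{theorem} \label{forms3}
Let $\bk$ be an imperfect field of characteristic $p$, let $a \in \bk \setminus \bk^p$, and put
$$
A = \bk[x,y,z,t]/(xy - t - z^p - a t^p).
$$
For every $n \ge 3$, the ring $A^{[n-3]}$ is a nontrivial purely inseparable form of $\kk n$,
and it is isomorphic to a birational subalgebra of $\kk n$.
\end{theorem}

\begin{proof}
Let $K = \bk(\theta)$, where $\theta^p=a$, and put $w = z+\theta t$.
The defining relation becomes $t = xy - w^p$, so $A \otimes_\bk K = K[x,y,w] = K^{[3]}$.
In particular, $A$ is a regular domain.

We have $A[1/x] = \bk[x,x^{-1},z,t]$. So $x$, $u = z/x$ and $v = t/x$ are algebraically independent and
generate $\Frac A$. The identities
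$$
z = xu, \qquad t = xv, \qquad y = v + x^{p-1}(u^p + a v^p)
$$
show that $A$ is a birational subalgebra of $\bk[x,u,v]$.
Both properties persist when variables are adjoined, and only nontriviality remains to be proved.

Let $R = \bk[z,t]/(t+z^p+at^p)$, the coordinate ring of a smooth geometrically integral curve.
We first check that $\Pic R \neq 0$, by counting degrees at infinity as in the proof of \cite[2.5]{CD}.
Since $R$ is integral over $\bk[t]$, the function $t$ has a pole at each place at infinity.
As $(z/t)^p = -a - t^{1-p}$, the residue field of such a place contains a $p$th root of $a$,
so its degree is divisible by $p$.
A principal divisor on the regular projective model has degree zero.
Hence every principal divisor on $\Spec R$ has degree divisible by $p$,
and the rational point $z=t=0$ is not principal.

Since $A/xA = R[y]$ is regular, there is an exact localization sequence \cite{Qui}
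$$
K_1(A[1/x]) \xrightarrow{\ \partial\ } K_0(R[y]) \longrightarrow K_0(A)
\longrightarrow K_0(A[1/x]) \longrightarrow 0 .
$$
By homotopy invariance and the fundamental theorem for regular rings \cite{Qui},
$$
K_0(A[1/x]) = \Integ, \qquad K_1(A[1/x]) = \bk^* \times x^{\Integ}, \qquad
K_0(R[y]) = \Integ \oplus \Pic R .
$$
The map $\partial$ kills $\bk^*$ and sends $x$, up to sign, to the class of the free module of rank one.
It follows that
$$
K_0(A^{[n-3]}) \cong K_0(A) \cong \Integ \oplus \Pic R .
$$
This group is not isomorphic to $K_0(\kk n) = \Integ$.
\end{proof}

Recall that $f \in \kk n$ is a {\it variable\/} if $\kk n = \bk[f]^{[n-1]}$.

\begin{corollary} \label{variables}
Let $A$ be a birational subalgebra of $B = \Comp^{[3]}$ such that $A \cong \Comp^{[3]}$.
If $f \in A$ is a variable of $B$, then it is a variable of $A$.
\end{corollary}

\begin{proof}
Put $\bk = \Comp(f)$. The localization $A' = A \otimes_{\Comp[f]} \bk$ is regular and factorial,
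and it is smooth over $\bk$ since the characteristic is zero.
It is a birational subalgebra of $B \otimes_{\Comp[f]} \bk = \kk2$, so $A' \cong \kk2$ by \ref{main}.
Hence $A/(f-c) \cong \Comp^{[2]}$ for all but finitely many $c \in \Comp$.
By Kaliman's theorem \cite{Kal}, an element of $\Comp^{[3]}$ with this property is a variable.
\end{proof}

\begin{examples}
Neither smoothness nor birationality can be omitted from \ref{main}.
\begin{enumerate}
\item The ring $A = \bk[x,y,z]/(x^2+y^3+z^5)$ is factorial \cite{Sam}, and it is singular at the origin.
The substitution
$$
x = u^8(1-u)^{10}v^{15}, \qquad y = u^5(1-u)^7v^{10}, \qquad z = -u^3(1-u)^4v^6
$$
respects the relation, and gives $u = -x^2/z^5$ and $(u-1)v = yz/x$.
So it identifies $A$ with a birational subalgebra of $\bk[u,v]$.

\item Suppose that $\operatorname{char}\bk \ne 2$ and that $d \in \bk$ is not a square.
The ring $A = \bk[x,y,z]/(xy-z^2+d)$ is smooth. It is factorial, because $x$ is prime and $A[1/x]$ is factorial.
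It is not a polynomial ring, because $\Pic(A \otimes_\bk \ck) \cong \Integ$.
The substitution
$$
y = u^2-d, \qquad z = u+vy, \qquad x = 1+2uv+v^2y
$$
embeds $A$ in $\bk[u,v]$, with $[\bk(u,v) : \Frac A] = 2$.
\end{enumerate}
\end{examples}

\end{document}
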